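# Exact XY order parameter fluctuations in Ising ferromagnets

Claude

*Autonomous unpublished manuscript*

Bramwell et al. [1] and Zheng and Trimper [2] found that, on a locus $T^*(L)$ just below $T_C$, the order parameter distribution of the 2D and 3D Ising models is close to the spin wave distribution of the 2D-XY model, known as the BHP law [3]. The Reply [4] attributes this to criticality and asks whether anything singles out the locus. Later work on the 2D model [5] concluded that the agreement is only approximate, the obstacle in zero field being the Ising symmetry itself. At $T_C$ the planar magnetization field is known to have tails $\exp(-cx^{16})$ [6], unlike the XY form. Exact laws of the related Gumbel type have been found for sums of independent modes [7]. We know of no Ising ferromagnet for which the XY form has been shown to be exact.

Here we show that it is exact along an explicit locus of translation invariant Ising ferromagnets, in zero field and in every dimension $d\ge2$. We also find all the scaling limits of a class of models containing this locus, and show that the limit determines the interaction at large distances. In this class the XY locus is special: it requires the marginal inverse square coupling of Thouless. Our couplings are anisotropic and depend on the system size. Only Theorem 3 below applies to the isotropic nearest neighbour model near $T_C$.

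For $V$ spins $S_x=\pm1$, let $m=|\sum_xS_x|/V$, let $\sigma$ be its standard deviation, and put $X=(m-\langle m\rangle)/\sigma$. The BHP law is that of

$$X_*=-\frac1{2\lambda}\sum_{q\in\mathbb Z^2\setminus0}\frac{Z_q^2-1}{|q|^2},\qquad \lambda^2=\frac12\sum_{q\ne0}|q|^{-4},$$

with independent standard Gaussians $Z_q$. Each term is a centred gamma variable, so

$$\ln\langle e^{tX_*}\rangle=\int_0^\infty(e^{-tx}-1+tx)\,\nu_*(x)\,dx,\qquad \nu_*(x)=\frac1{2x}\sum_{q\neq0}e^{-\lambda|q|^2x}. \tag{1}$$

The key property is that the Lévy density $\nu_*$ is log-convex, being a sum of log-convex functions. Its logarithmic slope $g_*=-(\ln\nu_*)'$ decreases to $\lambda$ at large $x$. Poisson summation gives $\nu_*\sim\pi/(2\lambda x^2)$ and $g_*\sim2/x$ as $x\to0$. Hence

$$\lambda\le g_*(x)\le C(1+1/x),\qquad \nu_*(x)\le Cx^{-2}e^{-\lambda x/2}. \tag{2}$$

Consider a periodic lattice of $V=LW^{d-1}$ sites, made of rows of length $L$, with

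$$\frac{H}{k_BT}=-\sum_x\Big[\sum_{r=1}^{\ell_*}J(r)S_xS_{x+re_1}+\kappa\sum_{j=2}^dS_xS_{x+e_j}\Big].$$

Here $\ell_*$ is the largest integer below $L/2$, and $J(r),\kappa\ge0$. Reversing a segment of $\ell\le\ell_*$ consecutive spins in one row of the ground state costs

$$U(\ell)=4(d-1)\kappa\ell+4\sum_r\min(r,\ell)J(r),$$

so that

$$U(\ell+1)-U(\ell)=4(d-1)\kappa+4\sum_{r>\ell}J(r). \tag{3}$$

This is the domain energy familiar from long range chains [8]. It shows that ferromagnetism amounts to log-convexity of the weight $e^{-U}$.

We use Eq. (3) in reverse. Take a length $R\ge1$ and a positive, nonincreasing, log-convex function $f$. Set $u(0)=0$ and $u(\ell)=\ln[RV/f(\ell/R)]$ for $\ell\geq 1$, and choose

$$J(r)=\frac{2u(r)-u(r-1)-u(r+1)}4,\qquad \kappa=\frac{u(\ell_*+1)-u(\ell_*)}{4(d-1)}. \tag{4}$$

Then $\kappa\ge0$ and $J(r)\ge0$ for $r\ge2$, and the sum in Eq. (3) telescopes to give $U(\ell)=u(\ell)$.

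All limits below are along sequences with $n=V/R\to\infty$ and $\min(W,L/R)\ge n^c$, for some fixed $c>0$.

**Theorem 1.** *Let $R\to\infty$, and let $\epsilon\ge0$ tend to zero with $(\epsilon+1/R)^{-1}\le n^{o(1)}$. Take $f(x)=\nu_*(x+\epsilon)$ in Eq. (4). For large $n$ all couplings are ferromagnetic, and $X\to X_*$ in distribution and with all moments. Moreover $\sigma/\langle m\rangle\sim2/n$.*

On the cubic lattice $W=L$ one may take $R=\sqrt L$ and $\epsilon=1/\ln L$. With $L=RW$ one has $n=W^d$, so $\sigma/\langle m\rangle$ can vanish as slowly as we please compared with the number of spins. It must vanish in any system that converges to the BHP law, because $X\ge-\langle m\rangle/\sigma$ while $X_*$ is unbounded below.

To state the converse, call a sequence of models *dilute* if, for some $1\le\Lambda\le n^{o(1)}$,

$$\kappa\ge\frac1{\Lambda R},\qquad \sum_{r>R}J(r)\le\frac\Lambda R,\qquad y\equiv e^{-2J(1)}\le\frac{\Lambda}{R\sqrt n}. \tag{5}$$

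No shape or monotonicity of $J$ is assumed. Let $N=V(1-m)/2$ be the number of minority spins. In a tie, we count the minus spins as the minority.

**Theorem 2.** *(i) Suppose that in a dilute sequence $(N-a)/b$ has a nondegenerate limit law, where $b\to\infty$. This law is infinitely divisible. It has a Gaussian part of variance $s^2\geq0$, no negative jumps, and a Lévy density $\nu$ on $(0,\infty)$ that is either zero or positive and log-convex.*

*(ii) If $\nu\neq0$, then for every $x>0$ at which $\nu$ is differentiable,*

$$bVe^{-U(\lceil bx\rceil)}\to\nu(x),\qquad 4b\Big[(d-1)\kappa+\sum_{r>bx}J(r)\Big]\to-(\ln\nu)'(x). \tag{6}$$

*(iii) Every law described in (i) occurs, in every dimension $d\ge2$.*

Both theorems follow from one estimate. Poisson approximations for rare Ising contours and local patterns are known [9], as are chains with prescribed domain weights [10]. Here we must control a growing number of droplets on all scales up to $R$, together with their long range attraction.

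**Lemma.** *In a dilute sequence, let $Y=\sum_{\ell\le\ell_*}\ell\,\mathcal N_\ell$, where the $\mathcal N_\ell$ are independent Poisson variables with means $w(\ell)=Ve^{-U(\ell)}$. Then $N$ and $Y$ can be coupled so that*

$$\mathrm{Prob}(N\ne Y)\le n^{-1+o(1)},\qquad \langle|N-Y|^p\rangle=o(R^p)\quad\text{for every }p\ge1 .$$

*Proof.* Call a maximal run of minority spins in a row a *droplet*. Call an event *negligible* if its probability is smaller than every power of $1/n$.

In the Fortuin–Kasteleyn representation [11], a bond of strength $K$ is open with conditional probability at least $\tanh K$, whatever the other bonds do. We may therefore couple the spins to *independent* bond percolation with probabilities $\tanh K$, in such a way that open bonds join equal spins. A nearest neighbour row bond is then closed with probability at most $2y$. The two end bonds of a droplet are closed, and distinct droplets have distinct end bonds. So, for distinct segments of length at most $\ell_*$,

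$$\mathrm{Prob}(I_1,\dots,I_p\text{ are all droplets})\le(2y)^{2p}. \tag{7}$$

We first exclude long droplets. Put $h=\lceil\Lambda R\ln^2n\rceil$ and $k=\lceil\ln n\rceil$. Cut all rows in the same way into blocks with lengths in $[h,2h)$. There are at most $n$ blocks, and they form a $d$-dimensional torus whose sides exceed $4k$.

Two transversely adjacent blocks have no open bond between them with probability at most $e^{-h\tanh\kappa}\le e^{-\frac12\ln^2n}$. Outside a negligible event, all such pairs are therefore linked. Call a block *bad* if one of the nearest neighbour row bonds with left end in it is closed. Blocks are bad independently, with probability at most $4hy\le n^{-1/2+o(1)}$. The probability that some cube of $(4k)^d$ blocks contains at least $k$ bad ones is at most $n[(4k)^d\,4hy]^k$, which is negligible. Discard these two events.

Any connected set of good blocks now carries a single spin value. In each cube, at least $3k+1$ of the $4k$ slices perpendicular to any given axis contain no bad block. Such clean slices intersect when they are perpendicular to different axes. Since $d\ge2$, all clean slices of a cube carry the same spin. Two cubes displaced by one step share a clean slice, so this spin is the same for all cubes.

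Every run of $4k$ consecutive blocks in a row thus contains at least $3k+1$ blocks that carry this spin entirely. They contain more than half the sites of the run. Summing over runs shows that this is the majority spin. A droplet therefore covers fewer than $k$ whole blocks, and its length is at most

$$D=2(k+1)h=R\,n^{o(1)}.$$

Note that $yD\le n^{-1/2+o(1)}$, $V/D\le n$ and $D=o(L)$.

Next let $P$ be the law of the family of droplets. Let $Q$ be the law of the family in which each segment $I$ with $|I|\le\ell_*$ occurs an independent Poisson number of times, with mean $e^{-U(|I|)}$. Under $Q$ the total length is $Y$. Since $U(\ell)\ge4J(1)+4\kappa\ell$, Eq. (5) gives

$$e^{-U(\ell)}\le y^2,\qquad w(\ell)\le\frac{\Lambda^2}{R}\,e^{-4\ell/\Lambda R}. \tag{8}$$

Segments longer than $D$ are therefore negligible under $Q$ as well.

Call two segments *close* if they lie in the same or adjacent rows and their projections on the row axis are within distance $2D$. A repeated segment counts as a close pair. Let $\Omega$ be the set of families with all lengths at most $D$ and no close pair. There are at most $CVD^3$ close pairs of segments with lengths at most $D$, and

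$$VD^3y^4=(V/D)(yD)^4\le n^{-1+o(1)}.$$

By Eqs. (7) and (8), both $P(\Omega)$ and $Q(\Omega)$ are at least $1-n^{-1+o(1)}$.

A family $\omega\in\Omega$ covers less than half the sites, so it is the droplet family of exactly two spin configurations. Their energy above the ground state is $\sum_{I\in\omega}U(|I|)-\Phi(\omega)$, where $\Phi\ge0$ is four times the total coupling between different segments. Only sites in the same row, at distance greater than $2D>R$, contribute to $\Phi$. A site lies in at most $D^2$ segments of length at most $D$. Hence Eqs. (5) and (7) give

$$\langle\Phi\mathbf 1_\Omega\rangle_P\le4V\sum_{r>R}J(r)\,D^4(2y)^4\le n^{-1+o(1)}.$$

On $\Omega$ we have $Q(\omega)=\gamma P(\omega)e^{-\Phi(\omega)}$ for a constant $\gamma$. Summing over $\Omega$ shows that $\gamma\ge Q(\Omega)$. Therefore

$$\sum_{\omega\in\Omega}\min\{P(\omega),Q(\omega)\}\ge Q(\Omega)\big[P(\Omega)-\langle\Phi\mathbf 1_\Omega\rangle_P\big]\ge1-n^{-1+o(1)}.$$

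In a maximal coupling the two families coincide, and lie in $\Omega$, with at least this probability.

Finally we bound the moments. By Eq. (7), the number of droplets of length at most $D$ has $p$-th factorial moment at most $(4VDy^2)^p\le n^{o(1)}$. Outside a negligible event $N$ is at most $D$ times this number, and $N\le nR$ always. Thus $\langle(N/R)^p\rangle\le n^{o(1)}$. By Eq. (8), the cumulants $\sum_\ell(\ell/R)^pw(\ell)$ of $Y/R$ obey the same bound, and so do its moments. The Cauchy–Schwarz inequality now gives $\langle|N-Y|^p\rangle\le R^pn^{-1/2+o(1)}$. ∎

*Proof of Theorem 1.* For the couplings (4), write $g=-(\ln f)'$. Then

$$w(\ell)=\frac{f(\ell/R)}R,\qquad R^2ny^2=\frac{f(1/R)^2}{f(2/R)},\qquad U(\ell+1)-U(\ell)=\int_{\ell/R}^{(\ell+1)/R}g(x)\,dx\quad(\ell\ge1).$$

By Eq. (3), the sequence is dilute provided that

$$1/\inf g,\qquad g(1/2),\qquad f(1/R)^2/f(2/R)\qquad\text{are all at most }n^{o(1)}. \tag{9}$$

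In that case $y\to0$, so $J(1)>0$ too.

For $f(x)=\nu_*(x+\epsilon)$, Eq. (2) bounds the first two quantities by constants. It also gives $f(1/R)/f(2/R)\le C$ and $f(1/R)\le C(\epsilon+1/R)^{-2}$. Thus (9) holds.

For $p\ge2$ the $p$-th cumulant of $Y/R$ is

$$\frac1R\sum_{\ell\le\ell_*}\Big(\frac\ell R\Big)^p\nu_*\Big(\frac\ell R+\epsilon\Big)\longrightarrow\int_0^\infty x^p\nu_*(x)\,dx,$$

by Eq. (2) and dominated convergence. By Eq. (1) these limits are the cumulants of $-X_*$. This variable has unit variance and, having exponential moments near zero, is determined by its moments. The Lemma transfers the convergence to $(N-\langle N\rangle)/R$. Hence $\mathrm{Var}\,N\sim R^2$ and $X\to X_*$ with all moments. Since $\langle N\rangle\le Rn^{o(1)}$, we have $\langle m\rangle\to1$, while $\sigma\sim2R/V=2/n$. ∎

*Proof of Theorem 2.* By the Lemma we may replace $N$ by $Y$. The variable $(Y-a)/b$ is infinitely divisible, with Lévy measure $\Pi_n=\sum_\ell w(\ell)\delta_{\ell/b}$. We use two standard facts [12]:

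- A limit of infinitely divisible laws is infinitely divisible, and the Lévy measures converge vaguely away from zero.
- Conversely, weak convergence of $\min(1,x^2)\Pi_n$ to $s^2\delta_0+\min(1,x^2)\Pi$ implies convergence of the laws, after centring, to the law with Gaussian variance $s^2$ and Lévy measure $\Pi$.

For (i) and (ii), nondegeneracy and $\langle Y\rangle\le Rn^{o(1)}$ force $b\le Rn^{o(1)}$, so $\ell_*/b\to\infty$. By Eq. (3), $w$ is nonincreasing and log-convex. The measures with densities $b\,w(\lceil bx\rceil)$ have the same vague limit as $\Pi_n$. Being monotone, these densities are locally bounded. By Helly's theorem they converge to a nonincreasing density $\nu$ at its continuity points.

The inequality

$$\nu(tx+(1-t)x')\le\nu(x)^t\,\nu(x')^{1-t}$$

passes to the limit at such points. If $\nu$ vanishes anywhere, this inequality and monotonicity make it vanish everywhere. Otherwise $\nu$ is log-convex, hence continuous, and the first limit in Eq. (6) follows. The linear interpolations of $\ln(bw)$ are then convex functions converging to $\ln\nu$. Their slopes converge wherever $\nu$ is differentiable. By Eq. (3), this is the second limit in Eq. (6).

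For (iii), note that a log-convex Lévy density is nonincreasing. Let $R\to\infty$ and use Eq. (4) with

$$f(x)=\nu(x+\epsilon)e^{-\epsilon x}+\tfrac12s^2\epsilon^{-3}e^{-x/\epsilon},\qquad 0<\epsilon<1.$$

This function is log-convex, with $\epsilon\le g\le g(0+)<\infty$. Let $\epsilon\to0$ so slowly that $\epsilon R\to\infty$ and that $1/\epsilon$, $f(0)$ and $e^{g(0+)}$ are at most $n^{o(1)}$. Then (9) holds. Take $b=R$.

The second term of $f$ contributes $s^2\delta_0$ to the limit of $\min(1,x^2)\Pi_n$, through a Riemann sum of mesh $1/(\epsilon R)$. The first contributes $\min(1,x^2)\nu(x)\,dx$. Indeed, its terms with $\ell\ge2$ are dominated by $4\min(1,x^2)\nu(x)$, and its $\ell=1$ term is at most $R^{-3}\nu(1/R)\to0$. ∎

We can now say what distinguishes the XY locus. Suppose that $X\to X_*$ in any dilute sequence, and take $b^2=\mathrm{Var}\,N$. Since $N$ is an integer and $X_*$ has a continuous distribution, $b\to\infty$. Then Eq. (6) holds with $\nu=\nu_*$, and fixes the interaction on the scale $b$. In particular, with $\rho=bx$,

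$$\lim_{x\to0}\ \lim_{n\to\infty}\ \rho\Big[(d-1)\kappa+\sum_{r>\rho}J(r)\Big]=\lim_{x\to0}\frac{xg_*(x)}4=\frac12 .$$

The $\kappa$ term contributes only $O(x)$, because $b\kappa$ is bounded. So, in this integrated sense, $J(r)\simeq1/(2r^2)$.

This is exactly the Thouless threshold [8]. An isolated chain with $J(r)\sim\alpha/r^2$ has no spontaneous magnetization if $\alpha\le1/2$, and it orders at large $J(1)$ if $\alpha>1/2$ [13]. By contrast, if the range of $J$ is $o(b)$, then Eq. (6) forces $\nu$ to be zero or a pure exponential. Dilute nearest neighbour models therefore never reach the XY form.

The same construction gives the spin wave law in any dimension $d'<4$, for which $q$ runs over $\mathbb Z^{d'}$ in Eq. (1). There $\nu\propto x^{-1-d'/2}$ at small $x$, which gives $\alpha=(2+d')/8$. The lower critical dimension of the XY model thus corresponds to the ordering threshold of the Ising chain. The generalized Gumbel laws also occur, since their Lévy densities $e^{-ax}/[x(1-e^{-x})]$ are log-convex.

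The fluctuations in Theorem 1 have the critical character argued for in Ref. [4]. Let $\eta_x$ be the indicator of a minority spin, fix $z>0$, and put $r=\lfloor zR\rfloor$. When the two families in the Lemma coincide and lie in $\Omega$,

$$\sum_x\eta_x\eta_{x+re_1}=\sum_\ell(\ell-r)_+\,\mathcal N_\ell .$$

The two sides are always bounded by $N$ and $Y$ respectively, so the same Cauchy–Schwarz estimate applies. Since $\langle\eta_0\rangle^2\le n^{-2+o(1)}$, we obtain

$$n\,\mathrm{Cov}(\eta_0,\eta_{re_1})\longrightarrow\int_z^\infty(x-z)\,\nu_*(x)\,dx .$$

The limit behaves as $(\pi/2\lambda)\ln(1/z)$ for small $z$ and decays exponentially for large $z$. Correlations along a row are thus logarithmic, with small amplitude, up to the diverging length $R$.

One feature of the XY form, that its exponential tail lies below the mean, needs none of this structure.

**Theorem 3.** *There is an absolute constant $C$ such that every finite Ising ferromagnet with pair couplings, zero field and $\sigma>0$ satisfies*

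$$\langle e^{tX}\rangle\le e^{C(1+t^2)}\qquad(t\ge0).$$

*An infinitely divisible law of mean zero and variance one is a limit of $X$, for some sequence of such ferromagnets, if and only if it has no positive jumps.*

*Proof.* The Griffiths–Hurst–Sherman (GHS) inequality [14] is a standard source of bounds on the signed magnetization [6]. The point here is to centre at $\langle m\rangle$ and use the possibly much smaller scale $\sigma$. Put

$$\psi(t)=\ln\langle e^{tX}\rangle\ge0,\qquad F(t)=\ln\langle2\cosh(tm/\sigma)\rangle-t\langle m\rangle/\sigma .$$

For $t\ge0$ we have $\psi\le F\le\psi+\ln2$. Up to an affine term, $F$ is the logarithm of the partition function in a uniform field. It is therefore convex, and GHS gives $F'''\le0$.

Choose $\tau>0$ with $\psi(3\tau)=3$. The third difference of $F$ is nonpositive, so

$$3\le F(3\tau)\le3F(2\tau)-3F(\tau)+F(0)\le3\psi(2\tau)+4\ln2 .$$

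Hence $\psi(2\tau)>0.07$. On the other hand,

$$e^{2v}\le1+2v+2e^{14}v^2+e^{3v-7}$$

for all real $v$, as one sees by treating $v\le7$ and $v>7$ separately. Setting $v=\tau X$ and averaging gives $1.07\le1+2e^{14}\tau^2+e^{-4}$. So $\tau$ is bounded below by a positive absolute constant.

On $[0,3\tau]$ we have $0\le F\le4$. Convexity gives $F'(2\tau)\le4/\tau$. Since $F''$ is nonincreasing, $F''(t)\le8/\tau^2$ for $t\ge2\tau$. Thus $\psi(t)\le4+4t/\tau+4t^2/\tau^2$, which is the stated bound.

By Fatou's lemma the bound holds for any limit law. If a centred infinitely divisible law had Lévy mass $\theta>0$ on $[\delta,\infty)$ for some $\delta>0$, the logarithm of its generating function would be at least $\theta(e^{t\delta}-1-t\delta)$. This contradicts the bound.

Conversely, take such a law with no positive jumps. It can be approximated, in distribution and in variance, by centred compound Poisson laws with finitely many negative rational jump sizes. Replacing Poisson variables by binomial ones, it is a limit of standardized finite sums $-\sum_ic_i\xi_i$. Here the $c_i$ are positive integers and the $\xi_i$ are independent Bernoulli variables with parameters $p_i<1/2$.

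We realize these sums with rigid blocks of spins, a device going back to Griffiths [15]. Take a central block of more than $\sum_ic_i$ spins. Attach to it a block of $c_i$ spins for each $i$, by a single bond $K_i>0$ with $e^{-2K_i}=p_i/(1-p_i)$. As the couplings inside the blocks tend to infinity, the law of $N$ tends to that of $\sum_ic_i\xi_i$. A diagonal sequence completes the proof. ∎

The Ising symmetry is therefore no obstacle to the XY form. Among dilute ferromagnets the BHP law is one of infinitely many possible limits, but it is reached only with a marginal interaction. For the isotropic nearest neighbour models of Refs. [1,2], Theorem 3 shows that the upper tail has a Gaussian bound at every temperature. The constraint $m\ge0$ prevents an exact XY limit on any locus where $\sigma/\langle m\rangle$ stays bounded away from zero. We have not excluded loci of those models on which this ratio vanishes. Can short range isotropic couplings in three dimensions generate the droplet spectrum $\nu_*$ on such a locus, or is a long range interaction always needed?
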